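# Critical depth and convergence rate of the n-tree approximation for the largest Lyapunov exponent of a coupled map lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-tree approximation of the maximum Lyapunov exponent is evaluated in closed form when the multipliers fluctuate weakly compared with the coupling. We locate the depth at which its spurious phase transition disappears, including the constant term. Beyond that depth, and over a window growing as a power of the coupling-to-noise ratio, the error follows a $(\log n/n)^{2/3}$ law with an explicit amplitude. For inverse-gamma multipliers at coupling $1/2$ this law is proved as $n\to\infty$ at fixed disorder. At small coupling we prove a universal crossover in $n/(\log\varepsilon)^2$, which settles a conjecture of Cecconi and Politi.

## I. Introduction

The Lyapunov exponents of an extended system can seldom be computed exactly, so it matters how far an approximation is from the true value. Coupled map lattices are the simplest setting for this question. With diffusive coupling of strength $\varepsilon$, an infinitesimal perturbation obeys

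$$\xi_i^{t+1}=m_i^t\left[\varepsilon\xi^t_{i-1}+(1-2\varepsilon)\xi_i^t+\varepsilon\xi^t_{i+1}\right],\tag{1}$$

where $m_i^t$ is the local slope of the map. We take the multipliers to be positive, independent and identically distributed. The maximum Lyapunov exponent (MLE) $\Lambda$ is then the free energy of a directed polymer.

Mean-field theory predicts that $\Lambda$ equals the annealed value $\log\langle m\rangle$ above a critical coupling [1]. Cecconi and Politi [2] refined it with the $n$-tree scheme [3], which yields estimates $\Lambda_n$ through an optimal exponent $\gamma_n$. They observed that the transition moves to larger couplings as $n$ grows, and conjectured that it disappears and that $\gamma_n\to0$. Their data suggested a convergence slower than any power. They also proposed that an exchange of limits explains the different small-coupling behaviours of $\Lambda_n$ and $\Lambda$.

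Comets and Vargas [4] proved that $\Lambda_n\to\Lambda<\log\langle m\rangle$ for the one-dimensional polymer, so the transition does disappear. The concentration estimates of Liu and Watbled [5] bound the error by $O(\sqrt{\log n/n})$. At weak disorder, the gap between annealed and quenched values was estimated by Lacoin [6], and its leading constant was found by Nakashima [7]. To our knowledge, neither the critical depth nor the true order of the error has been determined.

Here we obtain both. Write $m=\langle m\rangle(1+\beta\zeta)$, where $\zeta$ has mean zero and variance one, and set

$$\ell=2\varepsilon/\beta^2,\qquad t_*=2\varepsilon/\beta^4,\qquad T=n/t_* .\tag{2}$$

For large $\ell$ and any bounded $\zeta$, the transition disappears at

$$n_c=12\,t_*\left[\log\ell+1+\gamma_E+o(1)\right],$$

where $\gamma_E$ is Euler's constant. The subsequent error is given by Eq. (16).

The known convergence of polymers to the stochastic heat equation [8] holds at fixed $T$. It does not reach $n_c$, where $T$ diverges. Longer times were treated by Ransford [9] for the distribution of the free energy, under moment-matching conditions. We need instead fractional moments with a small relative error, and obtain them from a comparison whose error grows only linearly in $T$.

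Section II recalls the scheme and proves the comparison. Section III derives the critical depth and the convergence law, and treats a solvable case. Section IV deals with small couplings, and Section V lists what remains open.

## II. The method

Let $M_n(j)$ be the solution of Eq. (1) after $n$ steps, starting from a unit perturbation at the origin. Then $\Lambda=\lim n^{-1}\langle\log\sum_jM_n(j)\rangle$. The scheme is defined by

$$S_n(\gamma)=\sum_j\langle M_n(j)^\gamma\rangle=e^{\Phi_n(\gamma)},\qquad G_n(\gamma)=\frac{\Phi_n(\gamma)}{n\gamma},\qquad\Lambda_n=\min_{0<\gamma\le1}G_n(\gamma),$$

and $\gamma_n$ is the minimizer. We use two elementary facts.

First, $S_{n+n'}\le S_nS_{n'}$ for $\gamma\le1$. With Jensen's inequality this gives

$$\Lambda\le\Lambda_{kn}\le\Lambda_n .\tag{3}$$

Second, $\Phi_n$ is convex, so the sublevel sets of $G_n$ are intervals. Local estimates therefore suffice to locate its minimum. Moreover, $\Lambda_n<\log\langle m\rangle$ exactly when $\Phi_n'(1)>\Phi_n(1)$.

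For the rest of this section we normalize $\langle m\rangle=1$ and assume $|\zeta|\le\zeta_0$ and $\varepsilon\le\varepsilon_0<1/2$. Constants depend only on $\zeta_0$ and $\varepsilon_0$, and $\ell$ is larger than such a constant. Note that $\beta\le\ell^{-1/2}$ and $t_*\ge\ell^2$. Put $\delta=\ell^{-1/40}$.

Let $\mathcal Z_T(y)$ solve the Itô equation $\partial_T\mathcal Z=\frac12\partial_y^2\mathcal Z+\mathcal Z\dot W$, with space-time white noise $\dot W$ and a Dirac initial condition. We shall prove that, *for all $T\ge1$ and $\sqrt\delta\le\gamma\le3/2$,*

$$\Phi_n(\gamma)=(1-\gamma)\log\ell+\log\int\langle\mathcal Z_T(y)^\gamma\rangle\,dy+O(T\delta).\tag{4}$$

The proof cuts time into blocks of length about $t_*$ and replaces them one at a time.

**One block.** Consider $N$ steps, with $\theta=N/t_*\in[1/2,3]$. Let $A(x,y)$ be $\ell$ times the propagator of Eq. (1) from site $i=\lfloor\ell x\rfloor$ to site $j=\lfloor\ell y\rfloor$. Let $B(x,y)$ be the continuum propagator over time $\theta$. Denote by $\rho_s$ the centred Gaussian density of variance $s$, and by $\|\cdot\|$ the $L^2$ norm over the disorder. We claim that

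$$\|A(x,y)\|+\|B(x,y)\|\le Ce^{-|x-y|}.\tag{5}$$

We also claim that the two noises can be coupled so that, whenever $|x-y|\le1/\delta$,

$$\|A-B\|\le C\delta\rho,\qquad\|A\|\le C\rho,\qquad\|1/A\|\le C/\rho,\tag{6}$$

where $\rho=\rho_\theta(y-x)$.

To obtain relative errors, we tilt the walk. For $|v|\le2/\delta$, put $h=v/\ell$, $\varphi(h)=1+2\varepsilon(\cosh h-1)$ and

$$A_v=A\,e^{h(j-i)}\varphi(h)^{-N},\qquad B_v=B\,e^{v(y-x)-v^2\theta/2}.$$

Let $q_t$ be the $t$-step distribution of the tilted walk. For $|p|\le\pi$, its one-step Fourier transform $\hat q(p)=\varphi(h+\mathrm ip)/\varphi(h)$ satisfies

$$|\hat q(p)|\le e^{-c\varepsilon p^2},\qquad\hat q(p)=e^{\varepsilon(2\mathrm ihp-p^2)}+O\big(\varepsilon(h^4+p^4)\big).$$

The $t$-th powers of $\hat q$ and of its Gaussian approximation thus differ by at most $Ct\varepsilon(h^4+p^4)e^{-c\varepsilon tp^2}$. For $s=t/t_*\le3$, Fourier inversion gives

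$$\ell q_t(j)\le Cs^{-1/2},\qquad|\ell q_t(j)-\rho_s(j/\ell-vs)|\le C(1+v^4)\ell^{-2}s^{-3/2}.\tag{7}$$

Each space-time site occupies a cell of sides $1/t_*$ and $1/\ell$. Attach to it the noise $\beta\zeta/\ell$, whose variance equals the area of the cell. We set aside the multiplier at the final site, at a relative cost $\beta$ in norm.

Expanding the remaining factors $1+\beta\zeta$ writes $A_v$ as a sum of $k$-fold time-ordered integrals against this noise. The kernel $f_k^A$ is a product of $k+1$ factors $\ell q$. It vanishes if two consecutive points, the endpoint included, lie in the same time step. The Wiener expansion of $B_v$ has the same form, with a kernel $f_k^B$ built from the factors $\rho_s(\cdot-vs)$. In both expansions, different orders are orthogonal and the norm of each term is the $L^2$ norm of its kernel.

Let $s_0,\dots,s_k$ be the time gaps, which sum to $\theta$, and let $w=\prod_rs_r^{-1/2}$. By Eq. (7) and the Chapman–Kolmogorov equation, either kernel satisfies

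$$0\le f_k\le C^{k+1}w,\qquad\int f_k\,dx_1\cdots dx_k\le C.\tag{8}$$

Write $c_k$ for any sequence of the form $C^{k+1}/\Gamma(k/2+1/4)$. By Dirichlet's formula, the time integrals of $w$ and of $ws_r^{-1/4}$ are at most $c_k$. Hence $\int f_k^2\le c_k$ and $\|A_v\|+\|B_v\|\le C$. Taking $v=\pm1$ proves Eq. (5).

Now group the cells into rectangles $Q$ of $\lceil t_*/\sqrt\ell\,\rceil\times\lceil\sqrt\ell\,\rceil$ sites. Their sides are at most $2\ell^{-1/2}$, and each contains at least $\ell^2$ sites. An incomplete last row of rectangles will play no role.

Let $\eta_Q$ be the normalized sum of the $\zeta$'s in $Q$. The $L^1$ Berry–Esseen theorem couples it to a standard Gaussian $g_Q$ with $\langle|\eta_Q-g_Q|\rangle\le C/\ell$. Fourth moments are bounded, so Hölder's inequality gives $\|\eta_Q-g_Q\|^2\le C\ell^{-2/3}$. We do this independently in each rectangle and choose the white noise so that $W(Q)=\sqrt{|Q|}\,g_Q$.

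Call a product of $k$ rectangles *good* if all gaps are at least $\lambda=\ell^{-1/5}$ throughout it. Define $\bar f_k$ as the average of $f_k^B$ on each good product, and as zero elsewhere.

Outside the good products some gap is below $2\lambda$. By Eq. (8), this region contributes at most $c_k\lambda^{1/4}$ to $\int f_k^2$.

Inside a good product, moving the points changes each Gaussian factor by at most

$$C(1+|v|)\,\ell^{-1/2}s_r^{-3/2}\le C\ell^{-1/4}s_r^{-1/2}.$$

The error in Eq. (7) is smaller still. Thus $|f_k-\bar f_k|\le C^{k+1}\ell^{-1/4}w$ there. Using $(f_k-\bar f_k)^2\le|f_k-\bar f_k|(f_k+\bar f_k)$ and Eq. (8), we obtain, for both kernels,

$$\int(f_k-\bar f_k)^2\le c_k\,\ell^{-1/20}.$$

With the kernels $\bar f_k$, the two expansions become the same multilinear polynomial, evaluated at $(\eta_Q)$ and at $(g_Q)$. The squared distance between these two values is

$$2\sum_k\big(1-\langle\eta_Qg_Q\rangle^k\big)\int\bar f_k^{\,2}\le C\ell^{-2/3}.$$

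Altogether, $\|A_v-B_v\|\le C\delta$.

Choose $v=(y-x)/\theta$. Then $B=\sqrt{2\pi\theta}\,\rho B_v$, and the ratio of the two tilting factors is $1+O(|v|/\ell+v^4/\ell^2)$. This proves the first two bounds in Eq. (6), and also $\langle A\rangle=\rho\,[1+O(\delta)]$.

For the third bound we follow a concentration argument of Refs. [10]. Regard $U=A/\langle A\rangle$ as a function of the variables $\omega=\log m$. These lie in an interval of length $C\beta$, and $\log U$ is convex in them. If $\mathcal N$ is the number of meetings of two independent bridges of the walk, then

$$\langle U^2\rangle+\beta^2\langle|\nabla U|^2\rangle=E\big[(1+\beta^2\mathcal N)(1+\beta^2)^{\mathcal N}\big]\le E(1+3\beta^2)^{\mathcal N}\le C\sum_k3^kc_k\le C.$$

By the Paley–Zygmund and Markov inequalities, the event $\{U\ge1/2,\ |\nabla\log U|\le C/\beta\}$ has probability at least $c$. By convexity, its points are at distance at least $\beta u/C$ from the convex set $\mathcal C=\{U\le e^{-u}/2\}$.

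For independent variables in intervals of length $b$ and a convex set $\mathcal C$, Talagrand's inequality [11] states that $P(\mathcal C)\,P(\operatorname{dist}(\omega,\mathcal C)\ge r)\le e^{-r^2/4b^2}$. Hence $P(\mathcal C)\le Ce^{-u^2/C}$, which completes the proof of Eq. (6).

**Many blocks.** Split the $n$ steps into $k=\lfloor T\rfloor$ nearly equal blocks. Let $A'$, $B'$ and $\rho'$ denote the kernels restricted to $|x-y|\le1/\delta$. For independent kernels $K_r$, each of type $A$, $B$, $A'$ or $B'$, set

$$\mathcal S=\int\big\langle(K_1\cdots K_k)(0,y)^\gamma\big\rangle\,dy,$$

where the product is composition of kernels. If all are of type $A$, then $\mathcal S=\ell^{\gamma-1}S_n(\gamma)$. If all are of type $B$, then $\mathcal S$ is the integral in Eq. (4). It is therefore enough to show that *changing the type of one block multiplies $\mathcal S$ by $1+O(\delta)$*.

Condition on the other blocks. Write $[K]_y$ for the product with $K$ in the chosen position, which is a positive linear functional of $K$. Put $X=[A']_y$, $Y=[B']_y$ and $\bar X=[\rho']_y$. Equation (6), with Minkowski's and Jensen's inequalities, gives the conditional bounds

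$$\|X-Y\|\le C\delta\bar X,\qquad\|X\|\le C\bar X,\qquad\|1/X\|\le C/\bar X.\tag{9}$$

In particular $\langle X^\gamma\rangle\ge c\bar X^\gamma$. The difference $|X^\gamma-Y^\gamma|$ is at most $X^{\gamma-1}|X-Y|$ for $\gamma\le1$, and at most $2(X+Y)^{\gamma-1}|X-Y|$ for $1\le\gamma\le3/2$. The Cauchy–Schwarz inequality then yields $\langle Y^\gamma\rangle=\langle X^\gamma\rangle[1+O(\delta)]$. This handles the change from $A'$ to $B'$.

It remains to restore the long jumps. Let $b=\lceil\ell\rceil/\ell$, and for integer $u$ let $I_u(x,x')$ be the indicator of $|x'-x-ub|\le1$. For $K=A$ or $B$, Eq. (5) gives

$$\big\|[K-K']_y\big\|\le C\sum_{|u|\ge1/(3\delta)}e^{-|u|}\,[I_u]_y .$$

All blocks are invariant in law under translation by $b$. Translating the later blocks and the endpoint shows that $\int\langle[I_u]_y^\gamma\rangle dy$ does not depend on $u$. Since $[I_0]_y\le C\bar X$, this integral is at most $C\mathcal S'$, where $\mathcal S'$ is computed with $K'$.

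Now use subadditivity of the power for $\gamma\le1$, and Minkowski's inequality for $\gamma\ge1$. Because $\gamma\ge\sqrt\delta$, the tail sums of $e^{-\gamma|u|}$ and $e^{-|u|}$ are $O(\delta^2)$. Thus $\mathcal S'\le\mathcal S\le(1+C\delta)\mathcal S'$, and Eq. (4) is proved. The same argument shows that it remains valid when all blocks are of type $A'$.

## III. Analytical results

We first evaluate the continuum integral. The growth rate of the moments of $\mathcal Z_T$ is due to Das and Tsai [12]. We give a short derivation that retains the prefactor.

Let $a_k$ be the Airy point process and $\alpha=(T/2)^{1/3}$. The exact solution, in the form given by Borodin and Gorin [13], reads

$$\big\langle\exp(-u\,e^{T/24}\mathcal Z_T(0))\big\rangle=\Big\langle\prod_k(1+ue^{\alpha a_k})^{-1}\Big\rangle,\qquad u\ge0 .$$

Thus $e^{T/24}\mathcal Z_T(0)$ is distributed as $\sum_ky_k$, where $y_k=E_ke^{\alpha a_k}$ and the $E_k$ are independent unit exponentials (see also [14]). For $0<\gamma\le2$, the quantity $(\sum y_k)^\gamma$ lies between $\max y_k^\gamma$ and $(\sum y_k^{\gamma/2})^2$. Consequently,

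$$\Big|\big(\textstyle\sum_ky_k\big)^\gamma-\sum_ky_k^\gamma\Big|\le\sum_{j\ne k}(y_jy_k)^{\gamma/2}.$$

The Airy process has $\langle\sum_ke^{sa_k}\rangle=e^{s^3/12}/(2\sqrt\pi\,s^{3/2})$ [13]. Being determinantal with a symmetric kernel, its two-point density is at most the product of its one-point densities. For $\gamma^3T\ge32$ we obtain

$$\langle\mathcal Z_T(0)^\gamma\rangle=\frac{\Gamma(1+\gamma)}{\sqrt{2\pi T}\,\gamma^{3/2}}\;e^{T(\gamma^3-\gamma)/24}\,(1+r),\qquad|r|\le e^{-\gamma^3T/32}.$$

By shear invariance, $\mathcal Z_T(y)$ has the law of $e^{-y^2/2T}\mathcal Z_T(0)$. Integration over $y$ therefore supplies a factor $\sqrt{2\pi T/\gamma}$.

Equation (4) now gives the closed form of the scheme. *Under the assumptions of Section II, for $\sqrt\delta\le\gamma\le3/2$ and $\gamma^3T\ge32$,*

$$\boxed{\;\Phi_n(\gamma)=\frac T{24}(\gamma^3-\gamma)+(1-\gamma)\log\ell+\log\frac{\Gamma(1+\gamma)}{\gamma^2}+O\big(e^{-\gamma^3T/32}+T\delta\big).\;}\tag{10}$$

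**The limiting exponent.** To measure the error we need $\Lambda$ with a controlled remainder. Taking $\gamma=\sqrt\delta$ and $n\to\infty$ in Eqs. (3) and (10) gives $t_*\Lambda\le-1/24+C\sqrt\delta$.

For the converse, let $H_y=\log(A_1'\cdots A_k')(0,y)$, which is finite for $|y|<k/\delta$. Reveal the blocks in order. The quantity $\bar X$ in Eq. (9) does not depend on the block being revealed. Hence each martingale increment $\Delta$ of $H_y$ has conditional average $\langle e^{|\Delta|}\rangle\le C$. It follows that, for $\gamma\le1$,

$$\langle e^{\gamma H_y}\rangle\le\exp\big(\gamma\langle H_y\rangle+Ck\gamma^2\big).$$

Also $H_y\le\log(\ell\sum_jM_n(j))$. Integrate over $y$, apply the comparison with blocks of type $A'$, and let $n\to\infty$. This gives $(\gamma^2-1)/24-C\delta/\gamma\le t_*\Lambda+C\gamma$. With $\gamma=\sqrt\delta$,

$$t_*\Lambda=-\tfrac1{24}+O(\sqrt\delta).\tag{11}$$

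The leading term is the counterpart, for the present walk, of Nakashima's result [7].

**The transition.** Let $\log\ell\le T\le(\log\ell)^2$. Near $\gamma=1$ the error in Eq. (10) is $O(T\delta)$. By convexity, $\Phi_n'(1)$ lies between the two difference quotients with step $\sqrt\delta$. Since $\Gamma'(2)=1-\gamma_E$,

$$\Phi_n'(1)=\frac T{12}-\log\ell-1-\gamma_E+O(T\sqrt\delta).\tag{12}$$

As $\Phi_n(1)=0$, the sign of this expression decides the phase.

Any depth with $T<\log\ell$ has a multiple with $T\in[\log\ell,2\log\ell]$. There Eq. (12) is negative, so by Eq. (3) the original depth is annealed too. For $T>(\log\ell)^2$, Eq. (10) gives $\Phi_n(1/2)<0$, so the depth is not annealed. All depths are thus covered. *With*

$$\boxed{\;n_\pm=\frac{24\,\varepsilon}{\beta^4}\left[\log\frac{2\varepsilon}{\beta^2}+1+\gamma_E\pm C\ell^{-1/80}\log\ell\right],\;}\tag{13}$$

*we have $\Lambda_n=\log\langle m\rangle$ for every $n<n_-$, and $\Lambda_n<\log\langle m\rangle$ for every $n>n_+$.*

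Solving for the coupling gives the drift observed in Ref. [2]:

$$\varepsilon_c(n)\sim\frac{n\beta^4}{24\log(n\beta^2)}.\tag{14}$$

This holds as $n\beta^2\to\infty$, as long as $\varepsilon_c$ stays below $\varepsilon_0$.

**Convergence.** Let $n_+<n\le t_*\ell^{1/60}$, and define

$$\mathcal L=\log(\ell T^{2/3}),\qquad\bar\gamma=(12\mathcal L/T)^{1/3}\le1+o(1).\tag{15}$$

In this range $T\delta\to0$ and $\sqrt\delta=o(\bar\gamma^2)$. Put $\gamma=x\bar\gamma$, with $x$ near 1. The third term of Eq. (10) equals $\frac23\log T+O(\log\mathcal L)$. Equations (10) and (11) then give

$$t_*\big[G_n(\gamma)-\Lambda\big]=\bar\gamma^2\left[\frac{x^2}{24}+\frac1{12x}+o(1)\right]-\frac{\log\ell}T .$$

The bracket has its minimum $1/8$ at $x=1$. The last term is at most $\bar\gamma^3/12$, so it cannot cancel the first. Therefore, *as $\ell\to\infty$, uniformly for $n_+<n\le t_*\ell^{1/60}$,*

$$\boxed{\;\gamma_n\sim\Big(\frac{12\mathcal L}T\Big)^{1/3},\qquad\Lambda_n-\Lambda\sim\frac1{t_*}\left[\frac18\Big(\frac{12\mathcal L}T\Big)^{2/3}-\frac{\log\ell}T\right].\;}\tag{16}$$

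For $n\gg n_c$ the second term is negligible, and the error decreases as $(\mathcal L/n)^{2/3}$.

**A solvable case.** In one case the restriction on the depth can be removed. Take $\varepsilon=1/2$, and let $1/m$ be gamma distributed with any fixed shape $\mu>1$. Then $2^nM_n(j)$ is the partition function of the log-gamma polymer [15], with $a=(n+j)/2$ horizontal and $b=(n-j)/2$ vertical steps.

Let $\psi$ be the digamma function and $\kappa=-\psi''(\mu/2)$. We use three known facts.

1. The exponent is $\Lambda=-\psi(\mu/2)-\log2$ [15].
2. Add boundary weights $U$ and $V$ on the two axes, inverse gamma with shapes $u$ and $\mu-u$. The vertical ratios of the resulting partition function $Z$ along any column are independent copies of $V$ [15].
3. For $|j|\le n^{2/3}$, the variable $[\log M_n(j)-n\Lambda+O(1+j^2/n)]/(\kappa n/2)^{1/3}$, with a deterministic $O(\cdot)$ term, converges to a GUE Tracy–Widom variable $\chi$ [16].

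Let $\gamma$ be of order $(\log n/n)^{1/3}$. For an upper bound we use the change of measure of Refs. [17]. By fact 2,

$$\Big\langle\big(Z(a,b)/\textstyle\prod_{i\le a}U_i\big)^\gamma\Big\rangle=\langle V^\gamma\rangle^b .$$

The factor $\prod U_i^{-\gamma}$ changes the shape of the $U$'s from $u$ to $u+\gamma$. Put $u=\mu/2+z-\gamma/2$. Under the new law,

$$\langle Z(a,b)^\gamma\rangle=e^{-a\Psi(z)-b\Psi(-z)},\qquad\Psi(z)=\int_{-\gamma/2}^{\gamma/2}\psi(\mu/2+z+t)\,dt .$$

We have $\Psi(0)=\gamma\psi(\mu/2)-\kappa\gamma^3/24+O(\gamma^5)$, $\Psi'(0)\ge c\gamma$, and $|\Psi''|\le C\gamma$ near zero. Moreover, $Z(a+1,b+1)$ dominates a copy of $2^nM_n(j)$ multiplied by two independent weights. Choosing $z$ as a small multiple of $j/n$ gives

$$\langle M_n(j)^\gamma\rangle\le C\exp\big[n\gamma\Lambda+\kappa n\gamma^3/24-c\gamma j^2/n\big].$$

The sum over $j$ costs a factor $C\sqrt{n/\gamma}=n^{2/3+o(1)}$.

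For a lower bound we concatenate blocks of Tracy–Widom size, as is done for tail estimates in Ref. [18]. Fix a large $R$, and take an even $r\sim2R^3/(\kappa\gamma^3)$. Write $n=kr+r'$ with $r\le r'<2r$, so that

$$S_n(\gamma)\ge\langle M_r(0)^\gamma\rangle^k\,S_{r'}(\gamma).$$

Fact 3 and Fatou's lemma give $\liminf e^{-r\gamma\Lambda}\langle M_r(0)^\gamma\rangle\ge\langle e^{R\chi}\rangle$. The right tail of $\chi$ is $\exp[-(\frac43+o(1))x^{3/2}]$, so $\log\langle e^{R\chi}\rangle\sim R^3/12$. Fact 3 also gives $S_{r'}\ge c_R\,r^{2/3}e^{r'\gamma\Lambda}$, and $r^{2/3}=n^{2/3-o(1)}$.

Letting first $n$ and then $R$ diverge, the two bounds match:

$$\Phi_n(\gamma)-n\gamma\Lambda=\frac{\kappa n\gamma^3}{24}+\frac23\log n+o(\log n).$$

Minimizing $G_n$, we conclude that, *for every fixed $\mu>1$, as $n\to\infty$,*

$$\boxed{\;\gamma_n\sim2\Big(\frac{\log n}{\kappa n}\Big)^{1/3},\qquad\Lambda_n-\Lambda\sim\frac{\kappa^{1/3}}2\Big(\frac{\log n}n\Big)^{2/3}.\;}\tag{17}$$

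This is the large-depth form of Eq. (16), with $\kappa$ in place of $1/t_*$.

## IV. Coupling sensitivity

We now fix any nondegenerate law with $\log m$ bounded, and let $\varepsilon\to0$. Normalize $\Lambda_0=\langle\log m\rangle=0$, and put

$$\Gamma_2=\langle(\log m)^2\rangle,\qquad\sigma=|\log\varepsilon|,\qquad\tau=\frac{n\Gamma_2}{\sigma^2},\qquad\Sigma_n=\frac{\sigma\Lambda_n}{\Gamma_2}.$$

At fixed $n$, Ref. [2] found $\Sigma_n\sim\log\sigma$, whereas its simulations indicated that $\Sigma_\infty$ stays bounded. A $1/\sigma$ law for $\Lambda$ goes back to Daido [19]. It was derived approximately for the present model in Ref. [20], and proved for its continuous-time Brownian analogue in Refs. [21]. Here we treat all depths together.

Attach an independent Brownian motion to each site. A nearest-neighbour path collects the increments of the motion at its current site and pays one unit per jump. Let $L_\tau(j)$ be the largest net gain among paths from $0$ to $j$ in time $\tau$, as in [21]. Define

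$$F(\tau)=\inf_{s>0}\frac1{\tau s}\log\sum_j\langle e^{sL_\tau(j)}\rangle,\qquad C_*=\sup_\tau\frac{\langle L_\tau(0)\rangle}\tau .$$

We shall show that *$0<C_*<\infty$, that $F(\tau)\to C_*$ as $\tau\to\infty$, and that for any choice of $n=n(\varepsilon)$,*

$$\Sigma_n=o(1)+\begin{cases}\dfrac12\log\dfrac{4e}{\tau\log(1/\tau)}&\text{if }\tau\to0,\\[2mm]F(\tau_0)&\text{if }\tau\to\tau_0\in(0,\infty),\\[1mm]C_*&\text{if }\tau\to\infty,\text{ including }n=\infty.\end{cases}\tag{18}$$

Write $\gamma=s/\sigma$, so that $\sigma G_n/\Gamma_2=\Phi_n/(\tau s)$.

We first control the number of jumps. Let $X_J$ be the largest sum of $\log m$ along a path with $J$ jumps, where $1\le J\le n$. Divide time into $J$ nearly equal intervals. Classify the paths by their jump directions and their number of jumps in each interval. There are at most $8^J$ classes.

Within a class, a path consists of at most $2J$ segments, each at a prescribed site and inside a prescribed interval. By Doob's inequality, the maximum over the class has mean at most $2J\cdot C\sqrt{n/J}$.

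Changing the multipliers at one time changes the maximum over any family of paths by a bounded amount. By Azuma's inequality, such maxima are sub-Gaussian with variance parameter $Cn$. Maximizing over the classes therefore gives $\langle X_J\rangle\le C\sqrt{nJ}$. Applying Azuma's inequality to $X_J$ itself gives

$$\langle e^{\gamma X_J}\rangle\le\exp\big(Cs\sqrt{\tau J}+Cs^2\tau\big).$$

There are at most $(2n)^J$ such paths, with at most $2J+1$ endpoints. Their contribution to $S_n$ is thus at most

$$(2J+1)\,(2n\varepsilon)^{\gamma J}\exp\big(Cs\sqrt{\tau J}+Cs^2\tau\big).\tag{19}$$

**Finite $\tau_0$.** Here $(2n\varepsilon)^\gamma\to e^{-s}$, so by Eq. (19) large values of $J$ contribute uniformly little. For bounded $J$ there are only $e^{o(\sigma)}$ paths. Their sum, after taking $\sigma^{-1}\log$, may be replaced by its largest term.

Donsker's theorem, with uniform integrability from the bound on $X_J$, now gives

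$$S_n(s/\sigma)\to\sum_j\langle e^{sL_{\tau_0}(j)}\rangle .$$

The convergence is locally uniform in $s$, by convexity. The function minimized in $F$ diverges as $s\to0$, and is at least $s/2$. Hence the minima converge. By Fatou's lemma the Brownian model inherits the bound on $X_J$, which shows that $C_*<\infty$. Positivity holds because $L_\tau(0)$ exceeds, with positive probability, the gain of the path without jumps.

**Small $\tau$.** Put $s=s_0+x$, with $s_0=\log[4/(\tau\log(1/\tau))]$ and $x$ bounded. Since $n\ge1$, we have $s=O(\log\sigma)$. Thus $\gamma s\to0$, $n^\gamma\to1$ and $s\sqrt\tau\to0$.

The path without jumps contributes $\exp[\tau s^2/2+o(\tau s)]$. Each of the sites $\pm1$ receives $e^{-s}[1+o(1)]$ from paths with one jump: a single path gives the lower bound, and the estimate of $X_1$ gives the upper bound. All other paths contribute $O(e^{-2s})$, by Eq. (19). Therefore

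$$\frac{\Phi_n}{\tau s}=\frac12\big(s_0+x+e^{-x}\big)+o(1).$$

The minimum is at $x=0$, and gives the first line of Eq. (18).

**Large $\tau$.** Fix $\tau_1$, and cut the $n$ steps into blocks of scaled length $\tau_1+o(1)$. Submultiplicativity gives $\limsup\Sigma_n\le F(\tau_1)$.

Conversely, $\Lambda_n\ge\Lambda\ge\langle\log M_{n_1}(0)\rangle/n_1$ for every $n_1$. Donsker's theorem gives $\liminf\Sigma_n\ge\langle L_{\tau_1}(0)\rangle/\tau_1$. Since $\tau_1$ is arbitrary, $\liminf\Sigma_n\ge C_*$, and therefore $F\ge C_*$.

Finally, concatenation and symmetry give $2\langle L_\tau(j)\rangle\le\langle L_{2\tau}(0)\rangle\le2C_*\tau$. By Gaussian concentration,

$$\langle e^{sL_\tau(j)}\rangle\le e^{sC_*\tau+s^2\tau/2}.$$

The bound on $X_J$ shows that sites with $|j|>C_s\tau$ are negligible, for a suitable constant $C_s$. Hence $\limsup_{\tau\to\infty}F(\tau)\le C_*+s/2$ for every $s>0$. This completes the proof of Eq. (18).

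Equation (18) confirms the explanation proposed in Ref. [2] and identifies the crossover depth as $\sigma^2/\Gamma_2$. It also corrects the subleading term given there. At fixed $n$,

$$\Lambda_n-\Lambda_0=\frac{\Gamma_2}\sigma\left[\log\sigma-\frac12\log\log\sigma+\frac12\log\frac{2e}{n\Gamma_2}+o(1)\right].$$

## V. Conclusions and perspectives

The slowness of the $n$-tree scheme comes from the entropy of the endpoint, which is counted anew at each generation of the tree. For weak fluctuations this entropy sustains the false annealed phase up to the depth (13). It then produces the logarithm in the error laws (16) and (17). At small coupling, the $\log|\log\varepsilon|$ correction disappears only at depths of order $(\log\varepsilon)^2$.

Equation (10) also provides a faster estimator in its regime, because the entropy cancels in a ratio. With $\langle m\rangle=1$ and $T\ge256$, Eqs. (10) and (11) give

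$$\frac8{3n}\log\frac{S_{2n}(1/2)}{S_n(1/2)}=\Lambda+\frac1{t_*}\,O\big(e^{-T/256}+\sqrt\delta\big).$$

For general multipliers, the convergence law is proved only for large $\ell$ and in the window of Eq. (16), whose exponent $1/60$ has not been optimized. We expect it to hold as $n\to\infty$ at any fixed disorder, but have shown this only in the solvable case. Correlated and sign-changing multipliers remain outside the present analysis.
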